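\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\def\s{\sigma}
\def\dn{{\downarrow}}
\def\up{{\uparrow}}
\def\red{\Rightarrow}
\def\cC{\mathcal C}

\begin{document}
\title[Coarse handle reduction]
{Coarse handle reduction of braid words need not terminate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Dehornoy's handle reduction solves the word problem in the braid group $B_n$, and it terminates whatever the order in which permitted handles are reduced. In its `coarse' variant the string which forms a handle is pushed across all the strings to its right, instead of around the neighboring crossings only. Dehornoy asked whether this variant also terminates. We prove that it does not: for every $n\ge 12$ there is an $n$-string braid word which admits an infinite sequence of coarse reductions of permitted handles. The lengths of the words in the sequence tend to infinity, and every braid in $B_n$ has a representative of this kind.
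\end{abstract}

\maketitle

\section{{\bf Introduction}}

The subject of this note is the following convergence problem for the braid group $B_n$:
\begin{quote}
Start with a braid word and repeatedly apply coarse reduction to a permitted handle. Must the process stop?
\end{quote}
Throughout we use Artin's presentation:
\begin{quote}
$\begin{array}{ll}
\mbox{generators:}& \s_1,\ldots,\s_{n-1} \\
\mbox{relations:} & \s_i\s_{i+1}\s_i=\s_{i+1}\s_i\s_{i+1},\qquad
\s_i\s_j=\s_j\s_i\ \ (j\ge i+2).
\end{array}$
\end{quote}
A \emph{handle} is a subword $\s_i^eV\s_i^{-e}$ in which $V$ involves only generators of index greater than $i$. In the braid diagram it appears as a string which makes a detour to the left, and it can be removed by pushing that string to the right. A nonempty word without handles represents a nontrivial braid \cite{D94}. Hence any way of removing handles which terminates is a solution to the word problem.

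In \emph{ordinary} handle reduction, introduced by Dehornoy in \cite{D97}, the string is pushed just far enough to get around the adjacent crossings. He proved that if only \emph{permitted} handles are reduced (see \S 2.2), then every sequence of reductions from a word of length $\ell$ stops after at most $2^{n^4\ell}$ steps. In practice the method is one of the fastest known \cite{D08}. The same paper considers \emph{coarse} reduction, in which the string is pushed all the way to the right, so that the whole of $V$ moves down by one index. Its convergence was left open there, and the question appears again among the open problems in the book of Dehornoy, Dynnikov, Rolfsen and Wiest \cite{DDRW}.

The proof of convergence in \cite{D97} has two parts. One uses the ordering of braids to show that the process never goes around in a circle. The other uses Garside's theory \cite{Garside} to confine all the words to a finite piece of the Cayley graph. The first part carries over to coarse reduction, but the second does not. The closest negative result known to us is due to Dehornoy and Wiest \cite{DW}, who showed that word reversing and monotone equivalence, of which ordinary handle reduction is a compound, can make words arbitrarily long. Those moves never leave the finite piece of the Cayley graph, and the example of \cite{DW} does not bear on coarse reduction.

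Our main result is that the answer to the convergence problem is negative when $n\ge 12$.

Here is what goes wrong. A coarse reduction moves everything inside a handle to the left, including smaller handles which have not yet been reduced. Each of these then has more room on its right, and it can use that room to create new crossings. We build a word which regenerates itself in this way after six such moves, and we place it at one end of a braid word and its inverse at the other. Each end supplies the letters $\s_1^{\pm1}$ which the other end needs in order to be moved again. The part between the two ends becomes complicated, but we never have to compute it. The braid ordering tells us the one thing we need to know about it, which is a sign.

The paper is organized as follows. The definitions are in \S\ref{sec:statement}, together with Theorem \ref{thm:main} and Corollaries \ref{cor:every} and \ref{cor:length}. These are proved in \S\ref{sec:proof}. In \S\ref{sec:sharp} we write out the central calculation for $n=12$ and consider smaller values of $n$. In \S\ref{sec:open} we describe what our result leaves undecided.

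\section{{\bf Statement of Results}}
\label{sec:statement}

Fix $n$ and put $N=n-1$. A \emph{word} is a word in the letters $\s_1^{\pm1},\dots,\s_N^{\pm1}$, and the \emph{index} of $\s_i^{\pm1}$ is $i$. We write $U\equiv V$ if $U$ and $V$ represent the same braid. The letter $e$ always denotes a sign.

\smallskip

\begin{enumerate}
\item[2.1] The word $V^\dn$ (resp.\ $V^\up$) is obtained from $V$ by lowering (resp.\ raising) every index by $1$, and $V^{\dn k}$ by lowering every index by $k$. The \emph{staircases} and the \emph{pairs} are the words
$$S^e(i,j)=\s_i^e\s_{i+1}^e\cdots\s_j^e,\qquad P^e_j=\s_j^e\s_j^{-e}.$$
The staircase is empty if $i>j$. Note that $S^-(i,j)$ is not the inverse of $S^+(i,j)$ when $i<j$.

\smallskip

\item[2.2] A \emph{$\s_i$-handle} is a word $\s_i^eV\s_i^{-e}$ in which every index in $V$ is greater than $i$. The word $V$ may be empty. The handle is \emph{permitted} if $V$ contains no $\s_{i+1}$-handle, that is, if $\s_{i+1}$ and $\s_{i+1}^{-1}$ do not both occur in $V$. (In \cite{D97} indices smaller than $i-1$ are also allowed in $V$. Allowing them only enlarges the set of reduction sequences, so Theorem \ref{thm:main} holds with either convention.)

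\smallskip

\item[2.3] A \emph{coarse reduction} replaces a subword which is a permitted handle according to the rule
\begin{equation}\label{eq:rule}
\s_i^e\,V\,\s_i^{-e}\ \longrightarrow\
S^{-e}(i+1,N)\;V^\dn\;S^{-e}(i+1,N)^{-1}.
\end{equation}
The two sides represent the same braid, whether or not the handle is permitted, because
$$(\s_N^e\cdots\s_i^e)\,\s_k\equiv\s_{k-1}\,(\s_N^e\cdots\s_i^e)
\quad\mbox{for } i<k\le N.$$
We write $U\red U'$ if finitely many coarse reductions, possibly none, change $U$ to $U'$. We call $U$ \emph{divergent} if an infinite sequence of coarse reductions starts at $U$.

\smallskip

\item[2.4] The following facts are immediate from the definitions.
\begin{enumerate}
\item[(i)] A word with a divergent subword is divergent.
\item[(ii)] If $U\red U'$ then $U^{-1}\red U'^{-1}$, with the same number of steps.
\item[(iii)] The reduction of a $\s_i$-handle neither creates nor destroys letters of index less than $i$.
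\item[(iv)] A shortest handle in a word is permitted. So if $U$ is not divergent, then $U\red U'$ for some $U'$ without handles. If all the indices in such a word $U'$ are at least $i$, then $\s_i$ and $\s_i^{-1}$ do not both occur in it.
\end{enumerate}

\smallskip

\item[2.5] A word is \emph{$\s_i$-positive} if it contains $\s_i$, but contains neither $\s_i^{-1}$ nor a letter of smaller index. It is \emph{$\s_i$-negative} if its inverse is $\s_i$-positive. A braid is $\s_i$-positive (resp.\ $\s_i$-negative) if some word representing it is.

\smallskip

\item[2.6] {\bf Theorem} (Dehornoy \cite{D94}; this is Property A of \cite{DDRW}): A $\s_i$-positive word does not represent the trivial braid.

\smallskip

\noindent It follows that a braid has at most one of the following three properties: it is $\s_1$-positive, it is $\s_1$-negative, or it can be written without $\s_1^{\pm1}$.
\end{enumerate}

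\smallskip

We can now state our answer to the convergence problem.

\begin{thm}\label{thm:main}
For every $n\ge12$ there is an $n$-string braid word which admits an infinite sequence of coarse reductions of permitted handles.
\end{thm}

Divergence cannot be avoided by restricting the braid, and it is not due to a loop:

\begin{cor}\label{cor:every}
If $n\ge12$, then every element of $B_n$, including the identity, is represented by a divergent word.
\end{cor}

\begin{cor}\label{cor:length}
If $n\ge 12$, there is a sequence of coarse reductions in which the lengths of the words tend to infinity and the prefixes of the words represent infinitely many different braids. In particular, coarse reduction does not in general stay within a finite part of the Cayley graph.
\end{cor}

\section{{\bf Proof of Theorem \ref{thm:main} and Corollaries \ref{cor:every} and \ref{cor:length}}}
\label{sec:proof}

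\noindent{\bf Proof of Theorem \ref{thm:main}:}
Let $n\ge12$ and put $s=N-9$, so that $s\ge2$.

The proof has three stages. First we construct a periodic sequence of words $F_0,F_1,\dots$ such that $F_t$ reduces to a word which contains $\s_2F_{t+1}^\up$ (Lemmas \ref{lemm:pair}--\ref{lemm:period}). The reduction of a $\s_1$-handle around this subword turns it into $\s_1F_{t+1}$. This leads to words $L_t$, ending in $\s_1F_t$, such that a prefix $L_t$ can be advanced to $L_{t+1}$ provided that two braids have the right signs (Lemma \ref{lemm:advance}). Finally we find a braid for which the signs are right for all $t$, and at both ends of the word (Lemmas \ref{lemm:motion} and \ref{lemm:signs}).

\begin{lemm}\label{lemm:pair}
Every pair reduces to the empty word. If $j<k\le N$ then
$$P_j^e\red S^{-e}(j+1,k)\,S^{-e}(j+1,k)^{-1}.$$
In particular $P^e_j\red P_{j+1}^{-e}$ for $j<N$.
\end{lemm}

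\begin{proof}
Use downward induction on $j$. By (\ref{eq:rule}), one reduction changes $P_j^e$ to $S^{-e}(j+1,N)S^{-e}(j+1,N)^{-1}$, which is empty if $j=N$. By induction we may delete pairs from the middle of this word, one after another, and stop whenever we like.
\end{proof}

Thus free cancellation is always available. The next lemma shows that a pair can create staircases and still survive.

\begin{lemm}\label{lemm:stairs}
If $1\le r\le N-4$, then $P_2^e\red U\,P_4^e\,U^{-1}$, where
$$U=S^e(4,N)\,S^e(4,N-1)\cdots S^e(4,N-r+1).$$
\end{lemm}

\begin{proof}
Let $T=S^{-e}(3,r+2)$. Two applications of Lemma \ref{lemm:pair} give
$$P_2^e\ \red\ T\,P_{r+3}^{-e}\,T^{-1}\ \red\ T\,P_{r+4}^e\,T^{-1}.$$
The last word consists of nested $\s_i$-handles, $i=r+2,r+1,\dots,3$, around the central pair. Reduce them in this order. When the turn of the $\s_i$-handle comes, every index inside it is at least $i+2$. Indeed this is so for $i=r+2$, and if it is so for $i$, then every index in the result of the reduction is at least $i+1$. Hence each of the handles is permitted.

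The reduction of the $\s_i$-handle creates $S^e(i+1,N)$ on the left and its inverse on the right. The remaining $i-3$ reductions lower this staircase to $S^e(4,N-i+3)$. The central pair is lowered $r$ times, and becomes $P_4^e$.
\end{proof}

\begin{lemm}\label{lemm:pass}
There is a word $I$, all of whose indices lie between $11$ and $N$, such that
$$S^+(4,s+6)\;S^-(4,N)\cdots S^-(4,N-s+1)\ \red\
S^-(5,N)^s\;\s_4\s_5\s_6\;I.$$
\end{lemm}

\begin{proof}
Let $I_0$ be empty, and let $I_{k+1}=I_k^\dn\,\s_N\s_{N-1}\cdots\s_{N-k+1}$, so that $I_1$ is also empty. The indices in $I_k$ lie between $N-k+2$ and $N$. For $0\le k<s$ the word $S^+(4,s+6-k)\,I_k\,S^-(4,N-k)$ begins with the handle
$$\s_4\;S^+(5,s+6-k)\,I_k\;\s_4^{-1}.$$
It does not contain $\s_5^{-1}$, so it is permitted. Reducing it changes the word to
$$S^-(5,N)\;S^+(4,s+5-k)\,I_k^\dn\;\s_N\cdots\s_5\;S^-(5,N-k),$$
and free cancellation then gives $S^-(5,N)\,S^+(4,s+5-k)\,I_{k+1}$. Do this for $k=0,\dots,s-1$ in turn, and take $I=I_s$. Its indices are at least $N-s+2=11$.
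\end{proof}

For $t\ge0$ we define words $F_t$ and $Z_t$, which depend only on $t$ modulo $6$, by the following table. The symbol $\emptyset$ denotes the empty word.
$$\begin{array}{c|l|l}
t & F_t & Z_t\\ \hline
0 & S^+(2,N-3)\;P_2^- & \emptyset\\[2pt]
1 & \s_2\;S^-(4,N-1)^s\;\s_3\s_4\s_5\;I^{\dn}\;P_4^+ & \emptyset\\[2pt]
2 & S^-(3,N-2)^s\;\s_2\s_3\s_4\;I^{\dn2}\;P_3^+ & S^-(3,N-2)^s\\[2pt]
3 & \s_2\s_3\;I^{\dn3}\;P_2^+ & \emptyset\\[2pt]
4 & \s_2\;I^{\dn4}\;S^+(3,N-1)\;P_4^- & \emptyset\\[2pt]
5 & I^{\dn5}\;S^+(2,N-2)\;P_3^- & I^{\dn5}
\end{array}$$
The indices in $F_t$ lie between $2$ and $N-1$. Those in $Z_t$ are at least $3$.

\begin{lemm}\label{lemm:period}
For every $t$ there is a word $R_t$, not containing $\s_1^{\pm1}$, such that
$$F_t\ \red\ Z_t\;\s_2\;F_{t+1}^\up\;R_t .$$
\end{lemm}

\begin{proof}
For $t=1,2,4,5$ the two sides are the same word, with $R_t$ empty.

For $t=3$, apply Lemma \ref{lemm:stairs} with $r=1$ to $P_2^+$, and then use $P_4^+\red P_5^-$. The result is
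$$\s_2\cdot\s_3\,I^{\dn3}\,S^+(4,N)\,P_5^-\cdot S^+(4,N)^{-1},$$
and the middle factor is $F_4^\up$.

For $t=0$ we have $N-3=s+6$, so $F_0=\s_2\s_3\,S^+(4,s+6)\,P_2^-$. Apply Lemma \ref{lemm:stairs} with $r=s$, then Lemma \ref{lemm:pass}, and then use $P_4^-\red P_5^+$. With $U$ as in Lemma \ref{lemm:stairs}, the result is
$$\s_2\cdot\s_3\,S^-(5,N)^s\,\s_4\s_5\s_6\,I\,P_5^+\cdot U^{-1},$$
and the middle factor is $F_1^\up$.
\end{proof}

Next define words $G_t$ and $L_t$ by
\begin{equation}\label{eq:G}
G_0=\emptyset,\qquad G_{t+1}=G_t\;S^-(1,N-1)\;Z_t^{\dn2},\qquad
L_t=G_t^\up\,\s_1\,F_t .
\end{equation}
The indices in $G_t$ are at most $N-1$, so $G_t$ is a word on $N$ strings.

\begin{lemm}\label{lemm:advance}
Let $M$ be a word such that $L_tM$ is not divergent. Suppose that $M$ represents a $\s_1$-negative braid and that $L_{t+1}^{-1}L_tM$ represents a $\s_1$-positive braid. Then $L_tM\red L_{t+1}M'$ for some word $M'$, by a sequence of at least one reduction.
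\end{lemm}

\begin{proof}
Reduce $M$ to a word without handles. By \S2.4(iv) and \S2.6 that word is $\s_1$-negative. So it has the form $M_0\s_1^{-1}M_1$, where $M_0$ does not contain $\s_1^{\pm1}$ and $M_1$ does not contain $\s_1$. Apply Lemma \ref{lemm:period} to $F_t$, and then reduce the subword $R_tM_0$ to a word $V$ without handles. The indices in $V$ are at least $2$. We have reached
$$G_t^\up\cdot\bigl(\s_1\;Z_t\,\s_2\,F_{t+1}^\up\,V\;\s_1^{-1}\bigr)\cdot M_1 .$$
The word in parentheses is a $\s_1$-handle. If we replace it by the right hand side of (\ref{eq:rule}), we obtain the equivalent word
$$G_t^\up\,S^-(2,N)\,Z_t^\dn\,\s_1\,F_{t+1}\cdot M'\;=\;L_{t+1}M',
\qquad M'=V^\dn\,S^-(2,N)^{-1}M_1 .$$

It remains to check that the handle is permitted. The words $Z_t$ and $F_{t+1}^\up$ do not contain $\s_2^{\pm1}$, so we must show that $\s_2^{-1}$ does not occur in $V$. If it does, then $\s_2$ does not, by \S2.4(iv), and so $M'$ is a $\s_1$-negative word. But $M'\equiv L_{t+1}^{-1}L_tM$ represents a $\s_1$-positive braid. This contradicts \S2.6.
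\end{proof}

To control the signs we interpret $G_t$ as a motion of $N$ distinct points in the complex plane. As usual, the word of a generic motion is read by ordering the points according to their real parts. When the points in positions $i$ and $i+1$ change places we write $\s_i$ if the one which goes to the right passes above the other, and $\s_i^{-1}$ if it passes below. Call a motion \emph{neutral} if one and the same point is strictly leftmost throughout. A neutral motion contributes no letter $\s_1^{\pm1}$.

Let $\cC$ be the space of configurations with nine points on the unit circle and $s$ points in the open unit disc. We call these points \emph{red} and \emph{blue} respectively. Let $\cC_0\subset\cC$ consist of the configurations which contain $-1$. Every motion in $\cC_0$ is neutral.

A motion in $\cC$ which begins and ends in $\cC_0$ has a \emph{degree}, defined as follows. List all the arguments of the red points as a decreasing sequence $(\theta_j)_{j\in\mathbb Z}$, so that $\theta_{j+9}=\theta_j-2\pi$, with $\theta_0=\pi$ at the start. Follow the $\theta_j$ continuously. The degree is the integer $k$ for which $\theta_k=\pi$ at the end. The sequences $(\theta_j)$ form a convex set, and so do those with $\theta_k=\pi$. Moreover the blue points move independently of the red ones. Therefore:
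\begin{enumerate}
\item[($*$)] A motion of degree $k$ is homotopic, with its ends fixed, to the rigid counterclockwise rotation through $2\pi k/9$ followed by a motion in $\cC_0$.
\end{enumerate}

\begin{lemm}\label{lemm:motion}
There is a configuration $z_0\in\cC_0$ such that each $G_t$ is the word of a motion $\gamma_t$ in $\cC$ which starts at $z_0$, ends in $\cC_0$, and has degree $t$.
\end{lemm}

\begin{proof}
Call a configuration \emph{standard} if its points have distinct real parts, the red points have arguments in $(0,\pi]$, and the blue points are real. Let $z_0\in\cC_0$ be standard, with the blue points in positions $4,\dots,s+3$. We realize the factors in (\ref{eq:G}) one at a time, by motions between standard configurations.

To realize $S^-(1,N-1)$, move the red point at $-1$ along the lower semicircle and slightly past $1$. It passes below all the other points, and their positions go down by $1$. Thus the blue points occupy positions $3,\dots,s+2$ after $G_1$, positions $2,\dots,s+1$ after $G_2$, and positions $1,\dots,s$ after the next factor $S^-(1,N-1)$.

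At that moment comes the factor $Z_2^{\dn2}=S^-(1,s+5)^s$. To realize it, move the leftmost blue point to position $s+6$ along a path just below the real axis, and do this $s$ times. The blue points are then in positions $7,\dots,s+6$. Three more factors $S^-(1,N-1)$ bring them back to positions $4,\dots,s+3$. Then comes $Z_5^{\dn2}=I^{\dn7}$. Its indices lie between $4$ and $s+2$, so it is realized by braiding the blue points among themselves near the real axis. After this the pattern repeats.

At the end of each $G_t$ the leftmost point is red, and we slide it along the upper semicircle to $-1$. This adds no letters. So the passage from $G_t$ to $G_{t+1}$ is realized by a motion of degree $1$.
\end{proof}

\begin{lemm}\label{lemm:signs}
There is a word $B$ on $N$ strings such that, for every $t\ge0$, the braid $G_t^{-1}BG_t$ is $\s_1$-negative and the braid $G_{t+1}^{-1}BG_t$ is $\s_1$-positive.
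\end{lemm}

\begin{proof}
For real $\phi$ let $\zeta^\phi=\exp(\phi\pi\sqrt{-1}/9)$. For $t$ modulo $9$ put
$$v_t=-\zeta^{-2t},\qquad m_t=-\zeta^{-2t-1}.$$
The $v_t$ are the vertices of a regular $9$-gon $\Pi$, and $m_t$ is the midpoint of the arc from $v_t$ to $v_{t+1}$.

For $t\ne2,6$ let $\alpha_t$ be the chord from $v_{4-t}$ to $m_t$. These seven chords are parallel and disjoint. The two outermost ones cut off caps of the disc, one containing $v_2$ and $m_2$, and the other containing $m_6$ and $v_7$. In the interior of each cap choose a point interior to $\Pi$. Join these two points to $m_2$ and $m_6$ by segments $\alpha_2$ and $\alpha_6$. From $v_2$ and $v_7$ draw segments into the open disc, so short that all eleven segments are pairwise disjoint. Let $z^*\in\cC_0$ consist of the nine vertices, the two chosen points, and $s-2$ further points interior to $\Pi$ which lie on none of the segments. Each segment meets $z^*$ exactly in its initial point. Also,
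\begin{equation}\label{eq:alpha}
\mbox{$\alpha_t$ starts neither at $v_t$ nor at $v_{t+1}$,}
\end{equation}
since, modulo $9$, we have $4-t=t$ only for $t=2$, and $4-t=t+1$ only for $t=6$.

Let $\mu$ be the motion which starts at $z^*$ and slides a point along each of the eleven segments. At its end the points on the circle are exactly $m_0,\dots,m_8$, so a rotation through $\pi/9$ leads back into $\cC_0$. The space $\cC_0$ is path connected. Let $B$ be a word for the following loop: go from $z_0$ to $z^*$ within $\cC_0$, perform $\mu$, rotate through $\pi/9$, and return to $z_0$ within $\cC_0$.

Fix $t$, and let $k=t$ or $k=t+1$. Let $z(\lambda,\nu)$ be the configuration obtained from $z^*$ by sliding a fraction $\lambda$ of the way along $\alpha_t$ and a fraction $\nu$ of the way along each of the other ten segments. Consider the family of configurations
$$\zeta^\phi\, z(\lambda,\nu),\qquad (\phi,\lambda,\nu)\in\mathbb R\times[0,1]^2 .$$
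Apply ($*$) to $\gamma_k$, preceded by the reverse of the first part of the loop, and to $\gamma_t$, preceded by the last part of the loop. We find that, apart from a neutral motion at each end, $G_k^{-1}BG_t$ is represented by the path in this family with successive corners
$$(2k,0,0),\quad(0,0,0),\quad(0,1,1),\quad(2t+1,1,1).$$
The parameter space is convex, so we may use instead the path with corners
$$(2k,0,0),\quad(2k,1,0),\quad(2t+1,1,0),\quad(2t+1,1,1).$$

All of these configurations lie in the closed unit disc. On the first leg the point $\zeta^{2k}v_k=-1$ is present and does not move, by (\ref{eq:alpha}). On the third leg the same is true of $\zeta^{2t+1}m_t=-1$. So these two legs are neutral.

The second leg is a rigid rotation through $\pm\pi/9$ of $m_t$, $v_k$ and some other points of $\Pi$. Until the last instant of this rotation $v_k$ is the unique leftmost point of $\Pi$. So the leftmost point of the configuration changes exactly once, halfway through, when $m_t$ overtakes $v_k$. If $k=t$, the rotation is counterclockwise and $v_k$ passes below $m_t$, which gives the letter $\s_1^{-1}$. If $k=t+1$, the rotation is clockwise and $v_k$ passes above $m_t$, which gives $\s_1$. After a small perturbation, which makes the motion generic, this is the only letter of index $1$ in its word.
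\end{proof}

We now put the pieces together. For $k,t\ge0$ let $C_{k,t}$ be the word $L_k^{-1}B^\up L_t$. Since the two sides of (\ref{eq:rule}) are equivalent,
\begin{eqnarray*}
C_{k,t}&=&F_k^{-1}\;\s_1^{-1}\,(G_k^{-1}BG_t)^\up\,\s_1\;F_t\\
&\equiv&F_k^{-1}\,S^+(2,N)\;(G_k^{-1}BG_t)\;S^+(2,N)^{-1}F_t .
\end{eqnarray*}
The outer factors do not contain $\s_1^{\pm1}$. So by Lemma \ref{lemm:signs}, for every $t\ge0$,
\begin{equation}\label{eq:C}
\mbox{the braid $C_{t,t}$ is $\s_1$-negative and the braid $C_{t+1,t}$ is $\s_1$-positive.}
\end{equation}

We claim that the word $W=L_0\,C_{0,0}\,L_0^{-1}$, which represents the same braid as $B^\up$, is divergent. Suppose not. Then no subword of a word derived from $W$ is divergent, and neither is the inverse of such a subword.

Assume that $W\red L_tML_t^{-1}$ for some word $M$, as is the case for $t=0$. Then $M\equiv C_{t,t}$ and $L_{t+1}^{-1}L_tM\equiv C_{t+1,t}$. By (\ref{eq:C}) and Lemma \ref{lemm:advance},
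$$L_t\,M\,L_t^{-1}\ \red\ L_{t+1}\,M'\,L_t^{-1},
\qquad\mbox{where } M'\equiv C_{t+1,t}.$$
Now $M'^{-1}$ represents a $\s_1$-negative braid, and $L_{t+1}^{-1}L_tM'^{-1}\equiv C_{t+1,t+1}^{-1}$ represents a $\s_1$-positive braid. So Lemma \ref{lemm:advance} also applies to $L_tM'^{-1}$. Taking inverses, by \S2.4(ii), we obtain
$$L_{t+1}\,M'\,L_t^{-1}\ \red\ L_{t+1}\,M''\,L_{t+1}^{-1}$$
for some word $M''$. This is our assumption with $t+1$ in place of $t$, and at least two reductions have been made. Continuing in this way we obtain an infinite sequence of reductions from $W$, a contradiction. This proves Theorem \ref{thm:main}. \qed

\bigskip

\noindent{\bf Proof of Corollary \ref{cor:every}:}
Let $W$ be divergent and let $U$ be any word. Then $WW^{-1}U\equiv U$, and $WW^{-1}U$ is divergent by \S2.4(i). \qed

\bigskip

\noindent{\bf Proof of Corollary \ref{cor:length}:}
We show that every infinite sequence of coarse reductions has the two stated properties. The argument is a version of the order-theoretic part of Dehornoy's proof in \cite{D97}.

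Suppose that the prefixes of the words in an infinite sequence represent only finitely many braids. Let $i$ be the least index for which infinitely many $\s_i$-handles are reduced. From some point on, the letters of index less than $i$ never change, and they cut the word into factors which evolve independently. One of these factors undergoes infinitely many reductions of $\s_i$-handles. Restricting attention to it, we may assume that all indices are at least $i$.

Let $H$ be the subgroup generated by $\s_{i+1},\dots,\s_N$, and write $xH<yH$ if the braid $x^{-1}y$ is $\s_i$-positive. By \S2.6 this is a strict partial order. Label the finitely many cosets of prefixes by integers, in a strictly increasing way. As we read a word, the label goes up at each $\s_i$, goes down at each $\s_i^{-1}$, and is otherwise constant. Consider its total variation along the word, which is a nonnegative integer. Reductions of handles of index greater than $i$ do not change it. The reduction of a permitted $\s_i$-handle replaces two steps in opposite directions by a monotone, possibly empty, sequence of steps with the same ends. So it strictly decreases the total variation, and this cannot happen infinitely often.

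Thus the prefixes represent infinitely many braids. If some word occurred twice in the sequence, we could form a periodic infinite sequence, contrary to what we have just shown. So the words are all different, and their lengths tend to infinity. \qed

\section{{\bf How many strings are needed?}}
\label{sec:sharp}

The construction uses nine red strings, at least two blue ones, and one more string to their left. In the smallest case we have $n=12$, $N=11$ and $s=2$, and
$$F_0=\s_2\s_3\s_4\s_5\s_6\s_7\s_8\;\s_2^{-1}\s_2 .$$
The final pair develops as in Lemma \ref{lemm:stairs}:
\begin{eqnarray*}
\s_2^{-1}\s_2
&\red& \s_3\s_4\;\s_5\s_5^{-1}\;\s_4^{-1}\s_3^{-1}
\ \red\ \s_3\s_4\;\s_6^{-1}\s_6\;\s_4^{-1}\s_3^{-1}\\
&\red& \s_3\;S^-(5,11)\;\s_5^{-1}\s_5\;S^-(5,11)^{-1}\;\s_3^{-1}\\
&\red& S^-(4,11)\,S^-(4,10)\;\s_4^{-1}\s_4\;S^-(4,10)^{-1}S^-(4,11)^{-1}.
\end{eqnarray*}
The two new staircases on the left then pass through the old one:
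\begin{eqnarray*}
S^+(4,8)\,S^-(4,11)\,S^-(4,10)
&\red& S^-(5,11)\,S^+(4,7)\,S^-(4,10)\\
&\red& S^-(5,11)^2\;\s_4\s_5\s_6\;\s_{11}.
\end{eqnarray*}
So in this case $I=\s_{11}$.

Some lower bound on $n$ is necessary in Theorem \ref{thm:main}. If $n\le3$, the rule (\ref{eq:rule}) never increases the length of a word. The proof of Corollary \ref{cor:length} then shows that no word is divergent. Hence the least $n$ for which a divergent word exists lies between $4$ and $12$. We have not determined it, and we have no reason to believe that $12$ is optimal.

\section{{\bf Strategies and the word problem}}
\label{sec:open}

\subsection{Ordinary handle reduction:}
Ordinary reduction always terminates, and the main question about it is whether it does so in polynomial time (see \cite{D08,DW}). Theorem \ref{thm:main} does not answer that question. It does show that the two parts of Dehornoy's proof of convergence are both needed. Coarse and ordinary reduction act on the same permitted handles, and the order-theoretic argument applies equally to both, but only one of them converges.

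\subsection{Fixed strategies for coarse reduction:}
Theorem \ref{thm:main} concerns convergence in the sense of Dehornoy's theorem for ordinary reduction, in which any permitted handle may be chosen at each step. Our sequence makes real use of this freedom. It applies (\ref{eq:rule}) to handles with empty interior, and it keeps certain pairs $\s_j^e\s_j^{-e}$ for later use instead of cancelling them at once. A program which always reduces the handle that ends furthest to the left would destroy those pairs. Thus any proof that such a program solves the word problem has to depend on its particular strategy, and the following remains open:

\begin{ques}
Does coarse reduction terminate if the handle which ends furthest to the left is always the one reduced? More weakly, does every braid word admit at least one sequence of coarse reductions which leads to a word without handles?
\end{ques}

\begin{thebibliography}{9}

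\bibitem{D94} P.~Dehornoy, \emph{Braid groups and left distributive operations}, Trans. Amer. Math. Soc. {\bf 345} (1994), 115--150.

\bibitem{D97} P.~Dehornoy, \emph{A fast method for comparing braids}, Adv. Math. {\bf 125} (1997), 200--235.

\bibitem{D08} P.~Dehornoy, \emph{Efficient solutions to the braid isotopy problem}, Discrete Appl. Math. {\bf 156} (2008), 3091--3112.

\bibitem{DDRW} P.~Dehornoy, I.~Dynnikov, D.~Rolfsen and B.~Wiest, \emph{Ordering Braids}, Mathematical Surveys and Monographs {\bf 148}, Amer. Math. Soc., 2008.

\bibitem{DW} P.~Dehornoy and B.~Wiest, \emph{On word reversing in braid groups}, Internat. J. Algebra Comput. {\bf 16} (2006), 941--957.

\bibitem{Garside} F.~A.~Garside, \emph{The braid group and other groups}, Quart. J. Math. Oxford {\bf 20} (1969), 235--254.

\end{thebibliography}

\end{document}
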